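\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\def\rmd{\mathrm{d}}
\def\N{\mathbb{N}}
\def\cover{{\mathcal{N}}}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\set}[1]{\left\{#1\right\}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{Factorising a Cantor set and the dimension of products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Olson, Robinson \& Sharples: whenever $\alpha,\beta,\gamma\in(0,1)$ and $\beta+\gamma\geq1$, there are generalised Cantor sets $C$ and $D$, of upper box-counting dimensions $\alpha\beta$ and $\alpha\gamma$, such that $C$, $D$ and $C\times D$ all have Assouad dimension $\alpha$ and $C\times D$ has box-counting dimension $\alpha$. We also recover the lower box-counting dimensions of $C$ and $D$. The proof shares out the digits of one self-similar Cantor set between two factors. Their product is then a bi-Lipschitz copy of the original set, so no covering estimate for products is needed.
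\end{abstract}

\section{Introduction}

This paper concerns sets for which the product inequality
\[
\dim(F\times G)\leq\dim F+\dim G
\]
is strict. Examples were given by Larman \cite{Larman} for the Assouad dimension and by Robinson \& Sharples \cite{RS} for the upper box-counting dimension. Olson, Robinson \& Sharples \cite{ORS} treated the two together: they found generalised Cantor sets that have prescribed box-counting dimensions and the same Assouad dimension as their product. Their proof develops the notion of `equi-homogeneity', verifies it for Cantor sets and for products, multiplies covering estimates over alternating ranges of scales, and ends with separate constructions for $\beta+\gamma=1$ and $\beta+\gamma>1$.

The idea of letting the factors branch at alternate scales is already in \cite{ORS}, and in the language of `digit restrictions' it is classical: see Chapter 1 of Bishop \& Peres \cite{BP}, and Example 7.8 in Falconer \cite{Falconer}, where adding numbers with complementary digits bounds the Hausdorff dimension of a product from below. Wei, Wen \& Wen \cite{WWW} prescribe the Hausdorff, packing and box-counting dimensions of products of such sets, and we borrow their device of alternating two densities over rapidly growing ranges. They also report that Peng, Wang \& Wen \cite{PWW} realise every admissible Assouad dimension of a product using uniform Cantor sets. The Assouad dimension of digit sets is studied by Li, Wu \& Xiong \cite{LWX}. Closest to our treatment of the product is Proposition 5.3 of Liu \cite{Liu}, by which the product of the uniform measures on complementary binary digit sets is Ahlfors regular.

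Our contribution is a shorter route to the theorem of \cite{ORS}. We work in sequence space, where the addition of complementary digits is an \emph{isometry} from the product onto the whole space. Consequently one exact count of balls gives all nine dimensions in the theorem (Section \ref{sec digits}), and one gap estimate carries them to the line (Section \ref{sec cantor}). A single explicit set of digits then serves for the whole parameter range (Section \ref{sec strict}). We use no measures, no dimension inequalities for products, and no equi-homogeneity; the only background is the definitions below.

\subsection{Covers and Dimensions}

For a non-empty totally bounded subset $F$ of a metric space, let $\cover(F,\delta)$ be the least number of closed balls $B_\delta(x)$ needed to cover $F$.

\begin{definition}
The lower and upper box-counting dimensions of $F$ are
\[
\dim_{\rm LB}F=\liminf_{\delta\to0+}\frac{\log\cover(F,\delta)}{-\log\delta}
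\qquad\text{and}\qquad
\dim_{\rm B}F=\limsup_{\delta\to0+}\frac{\log\cover(F,\delta)}{-\log\delta}.
\]
\end{definition}

Because $\cover(F,\cdot)$ is monotonic, both limits may be taken along $\delta=q^n$ for any fixed $q\in(0,1)$.

\begin{definition}
Call $F$ \emph{$t$-homogeneous} if for each $\delta_0>0$ there is an $M$ with
\[
\cover(B_\delta(x)\cap F,\rho)\leq M(\delta/\rho)^t
\qquad\text{for all }x\in F\text{ and }0<\rho<\delta\leq\delta_0.
\]
The Assouad dimension $\dim_{\rm A}F$ is the infimum of such $t\geq0$.
\end{definition}

\subsection{Equivalent Metrics and Products}

Multiplying radii by bounded factors affects none of these dimensions. In particular they do not depend on the ambient space, since a ball that meets $F$ lies in a ball of twice the radius centred in $F$, and they are preserved by bi-Lipschitz bijections. We write $F\simeq G$ when there is such a bijection from $F$ to $G$.

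Products carry the maximum metric, so $F\simeq F'$ and $G\simeq G'$ imply $F\times G\simeq F'\times G'$. Any comparable metric, such as the Euclidean metric in the plane, gives the same dimensions.

\section{Sets with restricted digits}\label{sec digits}

Fix $\alpha\in(0,1)$ and put
\[
q=2^{-1/\alpha}\in(0,1/2).
\]
For $S\subset\N=\set{1,2,\ldots}$ let $S^c=\N\setminus S$ and $s(n)=\#(S\cap[1,n])$. The \emph{lower} and \emph{upper densities} of $S$ are the lower and upper limits of $s(n)/n$. We say that $S$ is \emph{thick} if it contains arbitrarily long runs of consecutive integers.

\begin{definition}
Let $\Sigma_S$ be the space of sequences $x\in\set{0,1}^{\N}$ that vanish outside $S$, with $\rmd(x,y)=q^{i-1}$ if $x$ and $y$ first differ in place $i$.
\end{definition}

Thus, for $n\geq0$, we have $\rmd(x,y)\leq q^n$ exactly when $x$ and $y$ agree in their first $n$ places. Both lemmas of this section follow from this observation.

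\begin{lemma}\label{factor}
For every $S\subset\N$ the product $\Sigma_S\times\Sigma_{S^c}$ is isometric to $\Sigma_\N$.
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto x+y$ is a bijection. The sequences $x+y$ and $x'+y'$ agree in their first $n$ places if and only if $x,x'$ do and $y,y'$ do.
\end{proof}

\begin{lemma}\label{dims}
For every $S\subset\N$
\[
\dim_{\rm LB}\Sigma_S=\alpha\liminf_{n\to\infty}\frac{s(n)}{n}
\qquad\text{and}\qquad
\dim_{\rm B}\Sigma_S=\alpha\limsup_{n\to\infty}\frac{s(n)}{n}.
\]
If $S$ is thick then $\dim_{\rm A}\Sigma_S=\alpha$.
\end{lemma}

\begin{proof}
A ball of radius $q^n$ in $\Sigma_S$ is specified by its first $n$ digits, so
\begin{equation}\label{count}
\cover(B_{q^m}(x),q^n)=2^{s(n)-s(m)}\qquad\text{for }0\leq m\leq n.
\end{equation}
When $m=0$ the ball is the whole space. As $-\log q^n=(n/\alpha)\log2$, this gives the box-counting dimensions.

Given $0<\rho<\delta$, let $m\leq n$ be the least non-negative integers with $q^m\leq\delta$ and $q^n\leq\rho$. Then $B_\delta(x)=B_{q^m}(x)$. If $n=0$ a single $\rho$-ball covers the space. Otherwise $\rho<q^{n-1}$, and \eqref{count} gives
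\[
\cover(B_\delta(x),\rho)\leq2^{n-m}=2\,(q^m/q^{n-1})^\alpha\leq2(\delta/\rho)^\alpha.
\]
Hence $\Sigma_S$ is $\alpha$-homogeneous.

Finally, suppose that $\Sigma_S$ is $t$-homogeneous, with constant $M$ for $\delta_0=1$. If $m+1,\ldots,m+k\in S$ then \eqref{count} with $n=m+k$ gives $2^k\leq M2^{kt/\alpha}$. For thick $S$ this holds with $k$ arbitrarily large, so $t\geq\alpha$.
\end{proof}

\section{Generalised Cantor Sets}\label{sec cantor}

We now place these spaces in the line, using the class of sets from \cite{ORS}.

\begin{definition}
Let $\lambda_1,\lambda_2,\ldots\in(0,1/2)$. Start with $E_0=[0,1]$, and obtain $E_n$ by deleting the open middle proportion $1-2\lambda_n$ from every interval of $E_{n-1}$. The set $\bigcap_nE_n$ is the generalised Cantor set with ratios $\lambda_n$.
\end{definition}

For an infinite set $S=\set{i_0<i_1<\cdots}\subset\N$ let $K_S$ be the generalised Cantor set with ratios
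\[
\lambda_n=q^{i_n-i_{n-1}}\leq q<1/2.
\]
The intervals of $E_n$ then have length $L_n=q^{i_n-i_0}$. In particular $K_\N$ is the self-similar Cantor set with constant ratio $q$. The usual coding by left and right choices gives the following.

\begin{lemma}\label{coding}
If $S\subset\N$ is infinite then $\Sigma_S\simeq K_S$.
\end{lemma}

\begin{proof}
Given $x\in\Sigma_S$, start from $[0,1]$ and, in passing from $E_n$ to $E_{n+1}$, choose the left subinterval if $x_{i_n}=0$ and the right one if $x_{i_n}=1$. The chosen intervals shrink to a point $\pi(x)$, and $\pi\colon\Sigma_S\to K_S$ is a bijection. If $x$ and $y$ first differ in place $i_n$ then their images lie in the same interval of $E_n$, on opposite sides of its middle gap. Hence
\[
(1-2q)L_n\leq\abs{\pi(x)-\pi(y)}\leq L_n,
\qquad\text{where}\quad L_n=q^{1-i_0}\,\rmd(x,y).\qedhere
\]
\end{proof}

\section{Strict inequality with prescribed dimensions}\label{sec strict}

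It remains to choose the digits.

\begin{lemma}\label{digits}
If $0<a\leq b<1$ then there is a set $S\subset\N$, with lower density $a$ and upper density $b$, such that both $S$ and $S^c$ are thick.
\end{lemma}

\begin{proof}
Let $\theta_k=a$ for odd $k$ and $\theta_k=b$ for even $k$. For each $k\geq1$ cut the integers in $(k!,(k+1)!]$ into $k!$ consecutive blocks of length $k$. Let $S$ consist of the first $\lfloor\theta_kk\rfloor$ integers of each block of length $k$. Both $\lfloor\theta_kk\rfloor$ and $k-\lfloor\theta_kk\rfloor$ tend to infinity, so $S$ and $S^c$ are thick.

For $k!<n\leq(k+1)!$ we have
\begin{equation}\label{blocks}
s(n)=s(k!)+\theta_k(n-k!)+O(n/k).
\end{equation}
Indeed, $(k!,n]$ contains at most $n/k$ complete blocks, each with rounding error at most $1$, and the remaining integers number fewer than $k\leq2k!/k<2n/k$. Taking $n=(k+1)!$ and using $s(k!)\leq k!$ we find that
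\begin{equation}\label{factorials}
\frac{s((k+1)!)}{(k+1)!}=\theta_k+O(1/k),
\end{equation}
so $a$ and $b$ are limit points of $s(n)/n$. For $k\geq2$, inserting \eqref{factorials}, with $k-1$ in place of $k$, into \eqref{blocks} gives
\[
\frac{s(n)}{n}=\frac{k!}{n}\,\theta_{k-1}+\Big(1-\frac{k!}{n}\Big)\theta_k+O(1/k),
\]
so every limit point lies in $[a,b]$.
\end{proof}

We can now prove the main theorem of \cite{ORS} in its full form, which is Lemmas 4.4 and 4.5 of that paper taken together.

\begin{theorem}\label{main}
Let $\alpha,\beta,\gamma\in(0,1)$ with $\beta+\gamma\geq1$. Then there are generalised Cantor sets $C$ and $D$ with
\begin{align*}
\dim_{\rm LB}C&=\alpha(1-\gamma),&\dim_{\rm B}C&=\alpha\beta,&\dim_{\rm A}C&=\alpha,\\
\dim_{\rm LB}D&=\alpha(1-\beta),&\dim_{\rm B}D&=\alpha\gamma,&\dim_{\rm A}D&=\alpha,
\end{align*}
and
\[
\dim_{\rm LB}(C\times D)=\dim_{\rm B}(C\times D)=\dim_{\rm A}(C\times D)=\alpha.
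\]
Moreover, $C\times D$ is bi-Lipschitz equivalent to the self-similar Cantor set $K_\N$.
\end{theorem}

\begin{proof}
Take $S$ from Lemma \ref{digits} with $a=1-\gamma$ and $b=\beta$, and let $C=K_S$ and $D=K_{S^c}$. By Lemmas \ref{coding} and \ref{factor},
\[
C\simeq\Sigma_S,\qquad D\simeq\Sigma_{S^c},\qquad C\times D\simeq\Sigma_\N\simeq K_\N.
\]
The sets $S$, $S^c$ and $\N$ are thick, and their lower and upper densities are $(1-\gamma,\beta)$, $(1-\beta,\gamma)$ and $(1,1)$ respectively. Lemma \ref{dims} gives all nine dimensions.
\end{proof}

We end with three remarks. First, \eqref{count} gives $\cover(\Sigma_\N,q^n)=(q^n)^{-\alpha}$. Hence $\delta^\alpha\cover(C\times D,\delta)$ lies between positive constants on each range $0<\delta\leq\delta_0$: in the terminology of \cite{ORS}, the product `attains' its box-counting dimension.

Second, the argument applies to the pairs that \cite{ORS} generates from $q$ and an arbitrary sequence of positive integers $a_j$. Put $\sigma_k=a_1+\cdots+a_k$, with $\sigma_0=0$, and $S=\N\cap\bigcup_{k\geq0}(\sigma_{2k},\sigma_{2k+1}]$. Comparing ratios shows that their two sets are $K_S$ and $K_T$ with $T=S^c\cup\set{1,\ldots,a_1}$. As $K_T$ consists of $2^{a_1}$ similar copies of $K_{S^c}$, the product is a finite union of bi-Lipschitz copies of $K_\N$. It therefore has all three dimensions equal to $\alpha$ and attains its box-counting dimension, which is their Theorem 4.1.

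Third, Theorem \ref{main} remains true for $\beta,\gamma\in[0,1]$ with $\beta+\gamma\geq1$. In Lemma \ref{digits} take instead the first $\lfloor\sqrt k+\theta_k(k-2\sqrt k)\rfloor$ integers of each block of length $k\geq4$. Then $S$ and $S^c$ are thick for all $0\leq a\leq b\leq1$, and the proof goes through with $1/\sqrt k$ in place of $1/k$ in the error terms.

\appendix
\section{The Assouad dimension of equi-homogeneous sets}

In \cite{ORS} the Assouad dimension of the product is found from a general criterion, Theorem 2.5 there. Our proof does not use it. For completeness we record it here with a condensed version of the original argument.

A set $F$ is \emph{equi-homogeneous} if for each $\delta_0>0$ there are $M,c_1,c_2>0$ with
\[
\sup_{x\in F}\cover(B_\delta(x)\cap F,\rho)\leq M\inf_{x\in F}\cover(B_{c_1\delta}(x)\cap F,c_2\rho)
\qquad\text{for }0<\rho<\delta\leq\delta_0.
\]
By monotonicity we may take $c_2\leq1\leq c_1$.

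\begin{theorem}
Suppose that $F$ is equi-homogeneous and that $\delta^t\cover(F,\delta)$ lies between positive constants on each range $0<\delta\leq\delta_0$. Then $\dim_{\rm LB}F=\dim_{\rm B}F=\dim_{\rm A}F=t$.
\end{theorem}

\begin{proof}
Both box-counting dimensions equal $t$ by hypothesis, and testing homogeneity on a ball that contains $F$ shows that $\dim_{\rm A}F\geq t$.

For $0<\rho<\delta\leq\delta_0$ put $R=c_1\delta$ and $r=c_2\rho<R$. Let $P\subset F$ be a maximal set whose points are more than $4R$ apart. Maximality gives $\#P\geq\cover(F,4R)$. No $r$-ball meets two of the balls $B_R(p)$ with $p\in P$, so
\[
\cover(F,r)\geq\sum_{p\in P}\cover(B_R(p)\cap F,r)\geq\frac{\cover(F,4R)}{M}\sup_{x\in F}\cover(B_\delta(x)\cap F,\rho).
\]
By the hypothesis on the range $(0,4c_1\delta_0]$, the ratio $\cover(F,r)/\cover(F,4R)$ is at most a constant multiple of $(\delta/\rho)^t$. Hence $F$ is $t$-homogeneous.
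\end{proof}

\begin{thebibliography}{9}

\bibitem{BP}
C.~J. Bishop and Y.~Peres.
\emph{Fractals in Probability and Analysis}.
Cambridge University Press, 2017.

\bibitem{Falconer}
K.~J. Falconer.
\emph{Fractal Geometry: Mathematical Foundations and Applications}.
Wiley, second edition, 2003.

\bibitem{Larman}
D.~G. Larman.
A new theory of dimension.
\emph{Proc. London Math. Soc.} (3), 17:178--192, 1967.

\bibitem{LWX}
J.~Li, M.~Wu, and Y.~Xiong.
On Assouad dimension and arithmetic progressions in sets defined by digit restrictions.
arXiv:1710.07144, 2017.

\bibitem{Liu}
P.~Liu.
The packing spectrum: interpolation between Hausdorff and packing dimensions.
arXiv:2610.10375, 2026.

\bibitem{ORS}
E.~J. Olson, J.~C. Robinson, and N.~Sharples.
Generalised Cantor sets and the dimension of products.
\emph{Math. Proc. Cambridge Philos. Soc.}, 160:51--75, 2016.
Statement numbers refer to arXiv:1407.0676 (July 2014).

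\bibitem{PWW}
F.~Peng, W.~Wang, and S.~Wen.
On Assouad dimension of products.
\emph{Chaos Solitons Fractals}, 104:192--197, 2017.

\bibitem{RS}
J.~C. Robinson and N.~Sharples.
Strict inequality in the box-counting dimension product formulas.
\emph{Real Anal. Exchange}, 38(1):95--120, 2013.

\bibitem{WWW}
C.~Wei, S.~Wen, and Z.~Wen.
Remarks on dimensions of Cartesian product sets.
arXiv:1501.01713, 2015.

\end{thebibliography}

\end{document}
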